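\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hA}{\hat{A}}
\newcommand{\lot}{\otimes^{L}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[A sharp Lefschetz theorem on irregular varieties]{A sharp Lefschetz theorem for the pluricanonical and adjoint systems on irregular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lefschetz's theorem and its known extensions to irregular varieties give $(m-2)$-very ampleness of an $m$-th power. We show that the true order grows with the irregularity. If a smooth projective $n$-fold $X$ has a finite morphism to a simple Abelian variety of dimension $g>n$, then $mK_X$ is $(m(2g-n-1)-2g)$-very ample for all $m\ge 2$. This holds for every twist by $\Pic^0$ of the Abelian variety, and there is a parallel statement for adjoint bundles. Symmetric products of curves attain the bounds (cf.\ Theorem \ref{main}), and are characterized by the resulting inequality for curves (cf.\ Theorem \ref{curves}). We also treat arbitrary Abelian varieties (cf.\ Theorem \ref{general}).
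\end{abstract}

\maketitle

\section{Introduction}

\textbf{Conventions:} We work over $\mathbb{C}$, varieties are irreducible, and $\dim\emptyset=-\infty$. Throughout, $A$ is an Abelian variety of dimension $g$, with dual $\hA$ and normalized Poincar\'e bundle $\cP$. For $y\in A$ we put $P_y=\cP|_{\{y\}\times\hA}$. The Fourier--Mukai functors with kernel $\cP$ are $R\Phi:D^b(A)\to D^b(\hA)$ and $R\Psi:D^b(\hA)\to D^b(A)$. For an Abelian subvariety $B\subset A$, the dual surjection is $p_B:\hA\to\hat B$. Given a morphism $a:X\to A$, we write $\alpha$ for $a^*\alpha$ when $\alpha\in\hA$, and $X^\circ$ for the open set of points of $X$ which are isolated in their fibers. We call $a$ generically finite if $X^\circ\neq\emptyset$. The length of a finite scheme $Z$ is $\ell(Z)$. A line bundle $N$ \emph{separates} $Z$ if $H^0(X,N)\to H^0(Z,N|_Z)$ is onto, and is \emph{$k$-very ample} if it separates every subscheme of length $k+1$. For a smooth curve $C$, we denote by $C^{(n)}$ the symmetric product and by $W_n$ its image in the Jacobian.

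Lefschetz's theorem has been extended from Abelian varieties to irregular varieties in the following form.

\begin{Theorem}\label{known}
Let $X$ be a smooth projective variety with finite Albanese map, and let $m\geq2$.
\begin{itemize}
\item[(i)] If $L$ is nef and big, then $m(K_X+L)$ is $(m-2)$-jet ample, hence $(m-2)$-very ample. So is $mK_X$, if the Albanese image is not fibered by subtori (\cite{PP3}; see \cite{BS} for Abelian varieties).
\item[(ii)] If the generic vanishing index of $\omega_X$ is at least $2$, then $|2K_X|$ is birational (\cite{La}; see also \cite{BLNP}).
\end{itemize}
\end{Theorem}

Zhang \cite{Zh} proved the analogue of Lefschetz's theorem for projectivized $IT^0$ bundles on Abelian varieties. In these results the order of separation is independent of the irregularity. On a curve of genus $g\ge2$, however, $mK$ is $(2(m-1)(g-1)-2)$-very ample. Our main result contains both this fact and Lefschetz's theorem for simple Abelian varieties, and gives the exact bound in all the intermediate dimensions.

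\begin{Theorem}\label{main}
Let $X$ be a smooth projective variety of dimension $n\geq1$, and $a:X\to A$ a generically finite morphism to a simple Abelian variety. Let $Z\subset X^\circ$ be a finite subscheme and $m\ge2$.
\begin{itemize}
\item[(i)] If $g>n$ and $\alpha\in\hA$, then $mK_X+\alpha$ separates $Z$ whenever
$$\ell(Z)\le m(2g-n-1)-2g+1.$$
\item[(ii)] If $L_1,\dots,L_m$ are nef and big, then $mK_X+L_1+\dots+L_m$ separates $Z$ whenever
$$\ell(Z)\le m(2g-n)-2g+1.$$
\end{itemize}
Neither bound can be increased, for any admissible $g$, $n$ and $m$.
\end{Theorem}

For example, the bicanonical bundle of a smooth subvariety of codimension $c\geq 1$ in a simple Abelian variety is $(2c-2)$-very ample. Letting $m$ grow gives an inequality for curves, and we determine its equality case.

\begin{Theorem}\label{curves}
Let $a:X\to A$ be as in Theorem \ref{main}, with $g>n$. Every irreducible curve $C\subset X$ meeting $X^\circ$ satisfies
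$$K_X\cdot C\ge 2g-n-1.$$
If equality holds and $a$ is an immersion at some point of $C$, then $C$ is smooth of genus $g$, $A$ is isogenous to its Jacobian, and $X$ is birational to $C^{(n)}$.
\end{Theorem}

When $A$ is not simple, the codimension $g-n$ has to be replaced by a local invariant. For a positive-dimensional subvariety $Y\subset A$ and $s\in Y$, define the \emph{defect}
$$\delta_Y(s)=\min_B\{\dim B-\dim_s(Y\cap(B+s))\},$$
where $B$ runs over the Abelian subvarieties with $\dim_s(Y\cap(B+s))>0$. The name comes from the theory of unlikely intersections. For a finite set $S\subset Y$ put $\delta_Y(S)=\min_{s\in S}\delta_Y(s)$. If $A$ is simple, the defect is $\codim Y$.

\begin{Theorem}\label{general}
Keep the notation of Theorem \ref{main}, but let $A$ be arbitrary, and put $\delta=\delta_{a(X)}(a(Z))$. Then $mK_X+\alpha$ separates $Z$ if $\ell(Z)\le2(m-1)\delta-1$, and $mK_X+L_1+\dots+L_m$ separates $Z$ if $\ell(Z)\le(m-1)(2\delta+1)$.
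\end{Theorem}

\begin{Remark}
The bounds in Theorem \ref{general} are those of a curve of genus $\delta+1$, so they are the best possible in terms of $\delta$. Our statements concern $k$-very ampleness, and we make no claim about $k$-jet ampleness. We also do not classify the varieties on which a bound is attained for one fixed $m$.
\end{Remark}

\begin{Remark}
We use Lefschetz's device of multiplying sections with opposite twists, as developed by Pareschi and Popa \cite{PP1}. The idea of studying a point of $X$ through the locus in $\hA$ where it is a base point is taken from \cite{BLNP} and \cite{Zh}. Here we follow linear relations among sections along subvarieties of $\hA$ of any codimension, and apply the theorem of Green and Lazarsfeld to those subvarieties. Conditions imposed on general translates of theta linear systems were studied in \cite{PPC}.

Theorem \ref{curves} is in the spirit of the Matsusaka--Ran criterion. The closest result we know is the characterization of $C^{(2)}$ in \cite{MPP}, which also combines Brill--Noether loci of the curve with generic vanishing; see \cite{Sa} for another characterization of $C^{(n)}$.
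\end{Remark}

\section{Definitions and technical results}

\begin{Definition}[\cite{PP1}, \cite{PPS}]
For a coherent sheaf $F$ on $A$, put
$$V^i(F)=\{\alpha\in\hA\mid H^i(A,F\otimes\alpha)\ne0\},\qquad \Sigma(F)=\bigcup_{i>0}V^i(F).$$
The generic vanishing index is $gv(F)=\min_{i>0}\{\codim V^i(F)-i\}$. The sheaf $F$ is M-regular if $gv(F)\ge1$. It is $IT^0$ if $\Sigma(F)=\emptyset$, in which case $gv(F)=\infty$.
\end{Definition}

Outside $\Sigma(F)$, the complex $R\Phi(F)$ is a vector bundle with fibers $H^0(A,F\otimes\alpha)$.

\begin{Theorem}[\cite{GL}, Thm.\ 0.1]\label{GL}
Let $W$ be a smooth projective variety and $\pi:W\to\hA$ a morphism. Then
$$S^i=\{y\in A\mid H^i(W,\pi^*P_y)\ne0\}$$
is a finite union of translates of Abelian subvarieties $B$ with $\dim p_B(\pi(W))\le i$.
\end{Theorem}

The theorem is stated in \cite{GL} for $\Pic^0(W)$. The form above follows by taking preimages under $\pi^*:A\to\Pic^0(W)$.

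\begin{Corollary}\label{gv}
Let $X$ be smooth projective of dimension $n\geq1$, let $a:X\to A$ be generically finite, and put $Y=a(X)$. Then $gv(a_*\omega_X)\ge\delta_Y(s)$ for every $s\in Y$. If $A$ is simple, $\Sigma(a_*\omega_X)$ is finite. If $L$ is nef and big, $a_*(\omega_X\otimes L)$ is $IT^0$.
\end{Corollary}

\begin{proof}
By Grauert--Riemenschneider vanishing and Serre duality, $V^i(a_*\omega_X)$ consists of the $\alpha$ with $H^{n-i}(X,\alpha^{-1})\ne0$. Apply Theorem \ref{GL} with $A$ and $\hA$ exchanged. Each component is a translate of an Abelian subvariety $T$ such that the image of $Y$ in $\hat T=A/B$ has dimension at most $n-i$. The fibers of $Y\to A/B$ then have dimension at least $i$ at every point. So for $i>0$ we get $\codim T=\dim B\ge i+\delta_Y(s)$. In particular $T=0$ if $A$ is simple. The last assertion follows from Kawamata--Viehweg vanishing.
\end{proof}

The next fact is well known (cf.\ \cite{De}).

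\begin{Lemma}\label{sum}
If $V,V'$ are subvarieties of a simple Abelian variety and $V+V'$ is a proper subvariety, then $\dim(V+V')=\dim V+\dim V'$.
\end{Lemma}

\begin{proof}
Let $\Gamma\subset V$ be the isomorphic projection of a component of the fiber of $V\times V'\to V+V'$ over a general point $s$. For general $v\in\Gamma$ we have $T_v\Gamma\subset T_vV\subset T_s(V+V')$. Thus a nonzero invariant $1$-form vanishes on $\Gamma$, so $\Gamma$ lies in a translate of a proper Abelian subvariety. Hence $\Gamma$ is a point.
\end{proof}

A vector bundle on $\hA$ is \emph{homogeneous} if it is an iterated extension of line bundles $P_y$. For example, if $Q$ is a sheaf of finite length on $A$, then $\hat Q=R\Phi(Q)$ is homogeneous, with fibers $H^0(Q\otimes\alpha)$.

\begin{Definition}
Let $E$ be a homogeneous bundle on $\hA$.
\begin{itemize}
\item[(i)] A \emph{system} $U$ in $E$ is a collection of subspaces $U_\alpha$ of the fibers of $E$, such that every vector of $U_\alpha$ extends to a section of $E$ on a Zariski neighborhood of $\alpha$ with all its values in $U$.
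\item[(ii)] Let $\pi:W\to\hA$ be a morphism from a smooth projective variety. A \emph{constant functional} on $E$ along $\pi$ is a nonzero homomorphism $\xi:\pi^*E\to P$ with $P\in\Pic^0(W)$. It \emph{annihilates} $U$ if $\xi_w(U_{\pi(w)})=0$ for all $w\in W$.
\end{itemize}
\end{Definition}

Sums of systems, and their images under bundle maps, are systems. The function $\dim U_\alpha$ is lower semicontinuous. We will often use the following observation.
\begin{itemize}
\item[$(*)$] A constant functional vanishes nowhere, and its target is $\pi^*P_y$ for some $y\in A$.
\end{itemize}
Indeed, on the first step of the filtration of $E$ on which it is nonzero, $\xi$ induces a nonzero map $\pi^*P_y\to P$. Such a map is an isomorphism.

The next lemma turns an arbitrary linear relation into a constant one, by trading rank for codimension.

\begin{Lemma}\label{drop}
Let $E=E_l\to E_{l-1}\to\dots\to E_0=0$ be surjections of vector bundles on $\hA$ with kernels in $\Pic^0(\hA)$. Let $U$ be a system in $E$ with $\dim U_\alpha<l$ for all $\alpha$. Then there are $j\ge1$, a morphism $\pi:W\to\hA$, and a constant functional on $E_j$ along $\pi$ annihilating the image of $U$, such that
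$$j+\codim\pi(W)\le l.$$
\end{Lemma}

\begin{proof}
Let $D_j$ be the closed set where $U$ does not surject onto $E_j$. Then $D_l=\hA$ and $D_0=\emptyset$. Take the least $j$ for which there is a subvariety $V\subset D_j$ with $j+\codim V\le l$. By minimality, $D_{j-1}$ contains neither $V$ nor a divisor of $V$.

Over a dense open subset of $V$, the image of $U$ in $E_j$ is therefore a subbundle of corank one. On a suitable resolution $\pi:W\to V$, the quotient extends to a line bundle quotient $\xi:\pi^*E_j\to H$. Since vectors of $U$ extend to local sections with values in $U$, the map $\xi$ annihilates the image of $U$ at every point of $W$. The bundle $\pi^*E_j$ is an iterated extension of numerically trivial line bundles, so $H$ is nef.

Let $P_y=\ker(E_j\to E_{j-1})$ and let $\lambda:\pi^*P_y\to H$ be the restriction of $\xi$. If $\lambda(w)=0$, then $\xi_w$ descends to $E_{j-1}$, so $\pi(w)\in D_{j-1}$. Hence $\lambda\ne0$, and its divisor of zeros is $\pi$-exceptional. This divisor is effective and nef, so it is zero by the negativity lemma. Thus $H\cong\pi^*P_y$.
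\end{proof}

\section{Proof of the theorems}

\subsection{Constant functionals and global sections}

\begin{Proposition}\label{key}
Let $F$ be a coherent sheaf on $A$ supported in a subvariety $Y$, and $F\to Q$ a surjection onto a sheaf with finite support $S$. Let $\pi:W\to\hA$ be generically finite onto its image $V$, put $d=\dim V$, and let $\xi:\pi^*\hat Q\to P$ be a constant functional. Assume that
\begin{equation}\label{a}
\dim p_B(V)\ge\dim_s(Y\cap(B+s))
\end{equation}
for all Abelian subvarieties $B\subset A$ and all $s\in S$.
\begin{itemize}
\item[(i)] The map induced by $\xi$,
$$\rho:H^d(W,L\pi^*R\Phi(F)\otimes P^{-1}\otimes\omega_W)\to H^d(W,\omega_W),$$
is nonzero.
\item[(ii)] If moreover $\dim(V\cap V^i(F))<d-i$ for all $i>0$, then $\xi_w$ is nonzero on the image of $H^0(A,F\otimes\pi(w))$ for general $w\in W$.
\end{itemize}
\end{Proposition}

\begin{proof}
(i) Write $P=\pi^*P_y$. Let $p_1,p_2$ be the projections of $A\times W$, and put
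$$\cG=Rp_{1*}\big((\mathrm{id}\times\pi)^*\cP\otimes p_2^*(P^{-1}\otimes\omega_W)\big).$$
This complex has cohomology in degrees at most $d$. Base change and the projection formula identify the source of $\rho$ with $H^d(A,F\lot\cG)$, functorially in $F$. So $\rho$ factors as
\begin{equation}\label{factor}
H^d(A,F\lot\cG)\to H^d(A,Q\lot\cG)=H^0(A,Q\otimes\cH^d\cG)\to H^d(W,\omega_W).
\end{equation}
The second arrow is nonzero by Serre duality on $W$, because $\xi\ne0$. We show that the first is onto.

Put $\cC=F\lot\cG$. The derived fiber of $\cG$ at $z$ has cohomology $H^{i}(W,\pi^*P_{y-z})^*$ in degree $d-i$. If these groups vanish for all $i\le j$, then near $z$ the complexes $\cG$ and $\cC$ lie in degrees less than $d-j$. Thus $\cH^{d-j}\cC$ is supported in
$$Y\cap\bigcup_{i\le j}(y-S^i).$$
By Theorem \ref{GL} and (\ref{a}), this set has dimension at most $j$ at each point of $S$. Hence the local cohomology groups $H^p_S(\cH^{d-j}\cC)$ vanish for $p>j$.

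In the spectral sequence $H^p_S(\cH^q\cC)\Rightarrow H^{p+q}_S(\cC)$, all differentials leaving $H^0_S(\cH^d\cC)$ are therefore zero. So $H^d_S(\cC)\to H^0_S(\cH^d\cC)$ is onto. The sheaf $\cH^d\cC=F\otimes\cH^d\cG$ has finite support near $S$, so $H^0_S(\cH^d\cC)$ is the sum of its stalks at $S$, and surjects onto $H^0(Q\otimes\cH^d\cG)$. The composite surjection factors through $H^d(A,\cC)$. This proves (i).

(ii) By Grauert--Riemenschneider vanishing, $R\pi_*\omega_W=\pi_*\omega_W$, a torsion free sheaf on $V$. Put
$$\cE=R\Phi(F)\lot(\pi_*\omega_W\otimes P_y^{-1}).$$
Then $\xi$ induces a morphism $\cE\to\pi_*\omega_W$, which gives $\rho$ on $H^d$. Note that $V\not\subset\Sigma(F)$. If the conclusion fails, $\cH^0\cE\to\pi_*\omega_W$ vanishes at the generic point of $V$, hence everywhere. So the morphism factors through $\tau_{\ge1}\cE$.

For $i\ge1$ the sheaf $\cH^i\cE$ is supported in $V\cap\bigcup_{j\ge i}V^j(F)$, which has dimension less than $d-i$. Therefore $H^d(\hA,\tau_{\ge1}\cE)=0$ and $\rho=0$, contrary to (i).
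\end{proof}

\subsection{Separation by a general twist}\label{setup}

Until the end of Section \ref{ns}, $a:X\to A$ is any nonconstant morphism from a projective variety, $Z\subset X$ is a nonempty finite subscheme, and $\delta=\delta_{a(X)}(a(Z))$.

For a line bundle $N$ on $X$ and a subscheme $Z'\subset Z$, let $E(N,Z')$ be the transform of $a_*(N|_{Z'})$. It is a homogeneous bundle with fibers $H^0(Z',N\otimes\alpha)$. A chain of subschemes of lengths $0,1,\dots,\ell(Z')$ gives a chain of quotients as in Lemma \ref{drop}.

Let $U$ be a system in $E(N,Z)$; we use the same letter for its image in $E(N,Z')$. We say that $U$ \emph{separates $Z'$ at $\alpha$} if $U_\alpha\to H^0(Z',N\otimes\alpha)$ is onto. We say that $U$ has \emph{level} $k$ if each $Z'\subset Z$ of length at most $k$ is separated at some, and hence at a general, $\alpha$.

Call a line bundle $M$ \emph{admissible} if $F=a_*M$ is M-regular and $F\to a_*(M|_Z)$ is onto. The second condition is automatic for $Z\subset X^\circ$, because the Stein factorization of $a$ embeds $X^\circ$ as an open subset of a variety finite over $A$. For admissible $M$ put
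$$r(M)=\min\{\delta+1,gv(F)\}\ge1.$$
Let $U(M)_\alpha$ be the image of $H^0(X,M\otimes\alpha)$ if $\alpha\notin\Sigma(F)$, and zero otherwise. This is a system in $E(M,Z)$.

\begin{Lemma}\label{codim}
Let $M$ be admissible and $Z'\subset Z$. Suppose that a constant functional on $E(M,Z')$ along $\pi:W\to\hA$ annihilates $U(M)$, and put $V=\pi(W)$. Then $\codim V\ge r(M)$. If
\begin{equation}\label{b}
\dim(V\cap V^i(F))<\dim V-i\quad\text{for all }i>0,
\end{equation}
then $\codim V\ge\delta+1$.
\end{Lemma}

\begin{proof}
By $(*)$ we may replace $W$ by a component of a general linear section, and assume that $\pi$ is generically finite onto $V$. If $\codim V\le\delta$, then $\dim p_B(V)\ge\dim B-\delta$ for all $B$, which gives (\ref{a}) with $Y=a(X)$. Together with (\ref{b}), this contradicts Proposition \ref{key}(ii). So the second assertion holds.

If $\codim V<r(M)$, then $\dim V^i(F)\le g-i-r(M)<\dim V-i$ for all $i>0$. Thus (\ref{b}) holds, and $\codim V\ge\delta+1\ge r(M)$, a contradiction.
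\end{proof}

\begin{Proposition}\label{level}
If $M$ is admissible, then $U(M)$ has level $r(M)$.
\end{Proposition}

\begin{proof}
Suppose that $Z'$ is separated at no $\alpha$. Lemma \ref{drop} gives a constant functional annihilating $U(M)$ along a subvariety of codimension at most $\ell(Z')-1$. By Lemma \ref{codim}, $\ell(Z')\ge r(M)+1$.
\end{proof}

\subsection{Products of systems}

Let $U$ and $U'$ be systems in $E(N,Z)$ and $E(N',Z)$. Put
$$(UU')_\alpha=\sum_{\beta\in\hA}U_{-\beta}\cdot U'_{\alpha+\beta}.$$
By the theorem of the cube, multiplication of sections on $Z$ is a map of vector bundles on $\hA\times\hA$. So $UU'$ is a system in $E(N\otimes N',Z)$.

\begin{Lemma}\label{product}
If $U$ and $U'$ have levels $k,k'\ge1$, then $UU'$ separates every $Z'\subset Z$ of length less than $k+k'$ at every $\alpha\in\hA$.
\end{Lemma}

\begin{proof}
Let $\xi$ be a nonzero functional on $H^0(Z',N\otimes N'\otimes\alpha)$ which vanishes on $(UU')_\alpha$. Replace $Z'$ by the subscheme defined by the annihilator of $\xi$ in $\cO_{Z'}$, and let $l\ge1$ be its length. The pairings $(u,u')\mapsto\xi(uu')$ are then perfect. For general $\beta$, the images of $U_{-\beta}$ and $U'_{\alpha+\beta}$ are orthogonal, of dimensions at least $\min(k,l)$ and $\min(k',l)$. Hence $\min(k,l)+\min(k',l)\le l$, which forces $l\ge k+k'$.
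\end{proof}

At a general $\alpha$ the product separates much more.

\begin{Proposition}\label{growth}
Assume that $A$ is simple. Let $U$ be a system of level $k\ge1$ in $E(N,Z)$, let $M$ be admissible, and put $r=r(M)$. Then $U\cdot U(M)$ has level $k+r+g-1$.
\end{Proposition}

\begin{proof}
Suppose that $Z_0\subset Z$ is separated at no $\alpha$. Lemma \ref{drop} gives $Z'\subset Z_0$ and a constant functional $\xi$ on $E(N\otimes M,Z')$ along some $\pi:W\to\hA$, which annihilates $U\cdot U(M)$. Writing $V=\pi(W)$ and $l=\ell(Z')$, we have
\begin{equation}\label{count}
l+\codim V\le\ell(Z_0).
\end{equation}
For $f\in\cO_{Z'}$, the homomorphism $f\xi$ is either zero or nowhere zero, by $(*)$. So the annihilator of $\xi_w$ in $\cO_{Z'}$ does not depend on $w$. After shrinking $Z'$, which preserves (\ref{count}), we may assume that all the pairings $(t,u)\mapsto\xi_w(tu)$ are perfect. By Lemma \ref{product}, $l\ge k+r$.

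Consider the homogeneous bundle $E'=((-1)^*E(N,Z'))^*$, of rank $l$. Its fiber at $\beta$ is $H^0(Z',N\otimes\beta^{-1})^*$. Let $R_\beta$ be the span of the functionals
$$t\mapsto\xi_w(tu),\qquad w\in W,\quad u\in U(M)_{\pi(w)+\beta}.$$
Then $R$ is a system in $E'$, being a sum of systems indexed by $w$. These functionals vanish on $U_{-\beta}$. So $\dim R_\beta\le l-k$ for general $\beta$, and hence for all $\beta$.

Apply Lemma \ref{drop} to a homogeneous quotient of $E'$ of rank $l-k+1$. We get a constant functional $t$ on $E'$ along some $\pi':W'\to\hA$, which annihilates $R$, and $V'=\pi'(W')$ satisfies
$$\dim V'\ge g-(l-k).$$
We regard $t$ as a nowhere vanishing section of $\pi'^*(-1)^*E(N,Z')$ twisted by an element of $\Pic^0(W')$. On $W\times W'$, the rule
$$u\mapsto\xi_w(t_{w'}u)$$
defines a constant functional on $E(M,Z')$ along $(w,w')\mapsto\pi(w)+\pi'(w')$. It is nonzero because the pairings are perfect. It annihilates $U(M)$ because $t$ annihilates $R$.

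By Lemma \ref{codim}, $\codim(V+V')\ge r\ge1$. Lemma \ref{sum} now gives
$$\dim V+g-(l-k)\le g-r,$$
that is, $l\ge k+r+\dim V$. With (\ref{count}) we obtain $\ell(Z_0)\ge k+r+g$.
\end{proof}

\subsection{The case when $A$ is not simple, and conclusion}\label{ns}

\begin{Proposition}\label{growth2}
Let $A$ be arbitrary, and let $U,k,M,r$ be as in Proposition \ref{growth}. Then $U\cdot U(M)$ has level $k+r+\delta$.
\end{Proposition}

\begin{proof}
Take $Z_0,Z',\xi,\pi,V$ as at the start of the previous proof. Then (\ref{count}) holds and $l\ge k+r$. Choose $\beta\in\hA$ general. Since $k\ge1$, some $t\in U_{-\beta}$ is nonzero at every point of $Z'$. Then $u\mapsto\xi_w(tu)$ is a constant functional on $E(M,Z')$ along $\pi+\beta$, and it annihilates $U(M)$. The general translate $V+\beta$ meets each $V^i(a_*M)$ properly. As $a_*M$ is M-regular, it satisfies (\ref{b}). So $\codim V\ge\delta+1$ by Lemma \ref{codim}, and $\ell(Z_0)\ge k+r+\delta+1$.
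\end{proof}

\begin{Theorem}\label{all}
In the setting of Section \ref{setup}, let $M_1,\dots,M_m$ be admissible, with $m\ge2$. Put $e=g-1$ if $A$ is simple and $e=\delta$ otherwise. If
$$\ell(Z)<r(M_1)+\dots+r(M_m)+(m-2)e,$$
then $M_1\otimes\dots\otimes M_m\otimes\alpha$ separates $Z$ for every $\alpha\in\hA$.
\end{Theorem}

\begin{proof}
By Propositions \ref{level}, \ref{growth} and \ref{growth2}, the system $U(M_1)\cdots U(M_{m-1})$ has level $r(M_1)+\dots+r(M_{m-1})+(m-2)e$. By Lemma \ref{product}, its product with $U(M_m)$ separates $Z$ at every $\alpha$. This product consists of restrictions of global sections.
\end{proof}

\begin{proof}[Proof of the bounds in Theorems \ref{main} and \ref{general}]
By Corollary \ref{gv}, each $K_X+L_i$ is admissible with $r=\delta+1$. If $\delta\ge1$, then $K_X$ is admissible with $r\ge\delta$; if $\delta=0$, nothing is claimed for $mK_X$. For $A$ simple we have $\delta=g-n$, and
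\begin{align*}
m\delta+(m-2)(g-1)-1&=m(2g-n-1)-2g+1,\\
m(\delta+1)+(m-2)(g-1)-1&=m(2g-n)-2g+1.
\end{align*}
In all cases $e\ge\delta$. Replacing $g-1$ by $\delta$ on the left gives $2(m-1)\delta-1$ and $(m-1)(2\delta+1)$. Now apply Theorem \ref{all}.
\end{proof}

\subsection{Symmetric products}

\begin{proof}[Proof of sharpness in Theorem \ref{main}]
Let $C$ be a curve of genus $g\ge n$ with simple Jacobian $A$, and let $a:X=C^{(n)}\to A$ be the Abel--Jacobi map. For a general effective divisor $D$ of degree $n-1$, the curve $\Gamma=D+C$ meets $X^\circ$. Let $L$ be the ample divisor $p+C^{(n-1)}$. We have $K_X\equiv a^*\Theta+(g-n-1)L$ (cf.\ \cite{ACGH}), so $L\cdot\Gamma=1$ and $K_X\cdot\Gamma=2g-n-1$.

Let $N$ be $mK_X$ in case (i) and $m(K_X+L)$ in case (ii). Take any set $Z\subset\Gamma\cap X^\circ$ of $N\cdot\Gamma-2g+2$ points. This is one more than the stated bound. Since $\hA\cong\Pic^0(\Gamma)$, there is $\alpha$ with $(N+\alpha)|_\Gamma\sim K_\Gamma+Z$. By the residue theorem, $N+\alpha$ does not separate $Z$. In case (ii) we absorb $\alpha$ into $L_1$.
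\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
\textbf{Step 1: the inequality.} Applying Theorem \ref{main} to points of $C\cap X^\circ$, we get
$$h^0(C,mK_X|_C)\ge m(2g-n-1)-2g+1\quad\text{for all }m\geq2.$$
So $K_X\cdot C>0$, and for $m\gg0$ the left side is $mK_X\cdot C+1-p_a(C)$. This proves the inequality. We also need $p_a(C)\le g$ in the case of equality. For this, let $Z\subset C\cap X^\circ$ have length $m(g-n)+(m-1)(g-1)$. By Propositions \ref{level} and \ref{growth}, $mK_X+\alpha$ separates $Z$ for general $\alpha$. For $m\gg0$ this gives
$$mK_X\cdot C+1-p_a(C)\ge m(2g-n-1)+1-g.$$
Assume from now on that $K_X\cdot C=2g-n-1$. Then $p_a(C)\le g$. The curve $a(C)$ generates $A$, so the geometric genus of $C$ is at least $g$. Thus $C$ is smooth of genus $g$, and $J=J(C)\to A$ is an isogeny.

Choose $x\in C$ where $a$ is an immersion, and translate so that $a(x)=0$. Let $X'$ be the connected component of $X\times_AJ$ containing the Abel--Jacobi lift of $C$ based at $x$. We will show that $X'\to J$ is birational onto a translate of $\pm W_n$. The Galois group of the \'etale cover $X'\to X$ then acts by translations preserving $W_n$. It is trivial, because $W_n+W_{g-1-n}$ is a theta divisor. So it suffices to treat the case $A=J$, where restriction identifies $\hA$ with $\Pic^0(C)$.

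\textbf{Step 2: a base locus of dimension $n$.} Put $F=a_*\omega_X$ and $W=C^{(n)}$, and define
$$\pi:W\to\hA,\qquad\pi(D)=K_C-K_X|_C+x-D.$$
The restriction of $K_X+\pi(D)$ to $C$ is $K_C+x-D$. By the residue theorem it has $x$ as a base point when $x\notin D$. Evaluation at $x$ gives a surjection $F\to Q=\mathbb{C}(0)$. The constant functional $\xi:\pi^*\hat Q\cong\cO_W$ thus vanishes on $H^0(F\otimes\pi(D))$ for general $D$.

We use the notation of the proof of Proposition \ref{key}, with $Y=a(X)$, $y=0$ and $d=n$. Condition (\ref{a}) holds because $A$ is simple, so $\rho\ne0$. Since $\Sigma(F)$ is finite, the proof of part (ii) shows that $\rho$ factors through
$$H^n(\hA,\tau_{\ge1}\cE)=H^0(\hA,R^n\Phi(F)\otimes\pi_*\omega_W).$$
As $\hA\to\Pic^0(X)$ is an embedding, $R^n\Phi(F)=\mathbb{C}(0)$ by \cite[Appendix]{BLNP} and base change. Hence $0=\pi(D_0)$ for some $D_0$, and $\rho$ is the map
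$$H^n(\hA,R\Phi(F)\lot\pi_*\omega_W)\to H^n(\hA,R\Phi(F)\lot\mathbb{C}(0))=H^n(A,F)\cong\mathbb{C}$$
induced by a nonzero homomorphism $\varphi:\pi_*\omega_W\to\mathbb{C}(0)$.

\textbf{Step 3: exchanging $X$ and $W$.} We claim that $\varphi$ vanishes on $H^0(W,\omega_W\otimes\pi^*P_z)$ for general $z\in Y$.

We have $\cG=R\Psi(\pi_*\omega_W)$, so $\varphi$ induces a morphism $\cG\to\cO_A$. By Step 2, $\rho$ is the map induced on $H^n$ by the resulting morphism $\cC=F\lot\cG\to F$. On the other hand, (\ref{factor}) shows that $\rho$ vanishes on the image of $H^n(A,\tau_{\le0}\cC)$. This group surjects onto $H^n(A,\cH^0\cC)$, because $\dim Y=n$. So $H^n(A,\cH^0\cC)\to H^n(A,F)$ is zero.

By Theorem \ref{GL}, outside a finite set $\cG$ is a vector bundle with fibers $H^0(W,\omega_W\otimes\pi^*P_z)$. If the claim were false, $\cH^0\cC\to F$ would be onto at the generic point of $Y$, and hence onto on $H^n$. This is a contradiction.

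\textbf{Step 4: the image of $X$.} The bundle $\pi^*P_z$ is induced by some $\eta\in\Pic^0(C)$, and $z\mapsto\eta$ is the usual isomorphism up to sign. Suppose that $\eta\ne0$ and $h^0(D_0-\eta)=0$. We show that $H^0(W,\omega_W\otimes\pi^*P_z)$ then generates $\pi_*\omega_W\otimes P_z$ at $0$.

Put $c=g-n$ and $\pi^{-1}(0)=|D_0|=\mathbb{P}^r$. By Kempf \cite{Ke}, $W_n$ has rational singularities, and near $[D_0]$ it is defined by the maximal minors of an $(r+1)\times(r+c)$ matrix. So $\pi_*\omega_W$ is its dualizing sheaf. By the Eagon--Northcott resolution, its stalk at $0$ is generated by $\binom{r+c-1}{r}$ elements. This number is $h^0(\mathbb{P}^r,\cO(c-1))$, and $\omega_W|_{\mathbb{P}^r}=\cO(c-1)$. It therefore suffices to show that our sections surject onto $H^0(\mathbb{P}^r,\cO(c-1))$.

The tautological bundle $\mathcal{T}$ of $K_C+\eta$ on $W$ has rank $n$ and determinant $\omega_W\otimes\pi^*P_z$. Put $H=H^0(K_C+\eta)$ and $H'=H^0(K_C+\eta-D_0)$. Since $H^1(K_C+\eta-D_0)=0$, we have an exact sequence on $\mathbb{P}^r$
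$$0\to H'\otimes\cO(-1)\to H\otimes\cO\to\mathcal{T}|_{\mathbb{P}^r}\to0.$$
It gives a resolution of $\det\mathcal{T}|_{\mathbb{P}^r}$ with $j$-th term $S^jH'\otimes\wedge^{n-j}H\otimes\cO(-j)$. As $H^j(\mathbb{P}^r,\cO(-j))=0$ for $j>0$, the map $\wedge^nH\to H^0(\mathbb{P}^r,\cO(c-1))$ is onto, as required.

By Step 3, we must have $h^0(D_0-\eta)>0$ for general $z\in Y$. Thus $Y$ lies in a translate of $\pm W_n$, and equals it for reasons of dimension.

\textbf{Step 5: the degree.} Suppose that $X\to Y$ has degree $b>1$. Since $Y$ has rational singularities, the trace gives a splitting $F=\omega_Y\oplus F'$. The set $\Sigma(F')$ is finite. Also $V^n(F')=\emptyset$, because $V^n(F)=\{0\}$ and $h^n(F)=h^n(\omega_Y)=1$.

As $Y$ is normal and $a$ is an immersion at $x$, the preimage of a small analytic neighborhood $Y_0$ of $0$ in $Y$ is a disjoint union $X_1\sqcup X_2$, with $x\in X_1\cong Y_0$. Let $\sigma$ generate $\omega_{Y_0}$. The form equal to $a^*\sigma$ on $X_1$ and to $-a^*\sigma/(b-1)$ on $X_2$ has trace zero, and does not vanish at $x$. So $F'\to Q$ is onto. Proposition \ref{key}(ii), applied to $F'$, now gives a section of $K_X+\pi(D)$ not vanishing at $x$, for general $D$. This contradicts Step 2. Hence $b=1$.
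\end{proof}

\subsection{Applications}

The first corollary is a biregular counterpart of Theorem \ref{known}(ii).

\begin{Corollary}
Let $X$ be a smooth projective variety with a finite morphism $a:X\to A$. Suppose that no positive-dimensional subvariety of $a(X)$ has codimension at most one in a translate of an Abelian subvariety. Then $2K_X+\alpha$ is very ample for every $\alpha\in\hA$.
\end{Corollary}

\begin{proof}
The defect is at least $2$ at every point, so Theorem \ref{general} applies to all subschemes of length at most $3$.
\end{proof}

The next one gives a geometric form of the Castelnuovo--de Franchis inequality of \cite{PPS}, which for simple $A$ reads $\chi(\omega_X)\ge g-n$.

\begin{Corollary}
Let $a:X\to A$ be as in Theorem \ref{main}. Every subscheme $Z\subset X^\circ$ of length at most $g-n$ imposes independent conditions on $|K_X+\alpha|$ for general $\alpha\in\hA$.
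\end{Corollary}

\begin{proof}
Combine Corollary \ref{gv} and Proposition \ref{level}.
\end{proof}

Finally we return to projective bundles. For $Y=A$, the first assertion below is due to Zhang \cite{Zh}, who also classified the cases where $|\cO_P(2)|$ is not birational.

\begin{Corollary}
Let $Y\subset A$ be a positive-dimensional subvariety, $E$ a vector bundle on $Y$ which is $IT^0$ as a sheaf on $A$, and $P=\mathrm{Proj}_Y(\oplus_kS^kE)$. Then $\cO_P(2)$ is base point free and $\cO_P(3)$ is very ample. If $Y$ contains no translate of a nonzero Abelian subvariety, then $\cO_P(2)$ is very ample.
\end{Corollary}

\begin{proof}
The bundle $\cO_P(1)$ is relatively very ample over $A$, with direct image $E$. So it is admissible for every $Z$ of length at most $2$, with $r=\delta+1$. The last hypothesis says that $\delta\ge1$. Apply Theorem \ref{all} with $m=2$ and $m=3$.
\end{proof}

\end{document}
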